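\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\PP}{\mathbf P}
\newcommand{\nn}{\mathbf n}
\newcommand{\ww}{\mathbf w}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\OO}{\mathcal O}
\newcommand{\BR}{m^{\mathrm{BR}}}
\newcommand{\BMS}{m^{\mathrm{BMS}}}
\newcommand{\Yr}{Y_{\mathrm{rat}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
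\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Thin subgroups of $\SO(n,1)$ acting on $k$-lattices]{Limit distributions for thin subgroups of $\SO(n,1)$ acting on $k$-lattices in $\R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga\subseteq\SO(n,1)^\circ$ be Zariski dense and geometrically finite, or more generally a Zariski dense, virtually torsion-free discrete subgroup with finite Bowen--Margulis--Sullivan measure. We find the limit of the norm ball averages along every $\Ga$-orbit in the space of pairs of orthogonal discrete subgroups of $\R^{n+1}$ up to homothety. Apart from explicit exceptions in $\R^3$, which we also treat, the limit is a weighted Patterson--Sullivan measure on the limit set with Haar measure on the fibers. Bersudsky and Shah proved this when $\Ga$ is a lattice. We also show that the statement fails for general Zariski dense discrete subgroups.
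\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Discrete subgroups of $\R^{n+1}$ of rank $k$, taken up to scaling, form a bundle over a Grassmannian with fiber $X_k:=\SL(k,\R)/\SL(k,\Z)$. A large matrix contracts most of the base, while it stretches the fibers as in the classical dynamics on the space of lattices. Sargent and Shapira \cite{SS19} studied random walks on this bundle for $k=n=2$. They were led by the conjecture that the shapes of the lattices $v^\perp\cap\Z^3$ are dense as $v$ runs over the integer solutions of $2xz-y^2=1$.

Bersudsky and Shah \cite{BS25} proved this conjecture by computing the limits of norm ball averages for lattices in $\SO(n,1)$. They also report an earlier, unpublished solution by Bader and Shapira, which uses random walks on $2$-lattices in $\R^3$. Norm ball averages have also been computed for lattices in $\SL(n+1,\R)$ acting on $n$-lattices \cite{BX23}, and recently for lattices in $\SL(2,\R)$ acting through any irreducible representation \cite{BKL26}. In all three papers the acting group has finite covolume. On the other hand, the random walks in \cite{SS19,GLS24} are only required to generate a Zariski dense subgroup.

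In this paper we remove the finite covolume assumption from the theorems of \cite{BS25}, in every dimension and for every starting point. Our results cover Zariski dense Schottky groups, the Apollonian group, and all other Zariski dense geometrically finite groups, however small their critical exponent.

\subsection*{Concrete definitions and results}
Let $n\ge2$ and $1\le r\le n$. Put $J:=\diag(1,\dots,1,-1)$ and $q(v,v'):=v^\top Jv'$. Let $G:=\SO(n,1)^\circ$, and let $K\cong\SO(n)$ be its standard maximal compact subgroup. As in \cite{BS25}, $X=X_{r,n+1}$ is the space of pairs $([\La_1],[\La_2])$ of homothety classes of discrete subgroups of $\R^{n+1}$, of ranks $r$ and $n+1-r$, which are orthogonal in the Euclidean sense. The action is
\[
g\cdot([\La_1],[\La_2]):=([g\La_1],[(g^\top)^{-1}\La_2]).
\]
A pair is \emph{degenerate} if $q$ is degenerate on the span of $\La_1$. We fix a norm $\|\cdot\|$ on $M_{n+1}(\R)$ and write $\Ga_T:=\{\ga\in\Ga:\|\ga\|\le T\}$.

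Let $\partial$ be the sphere of $q$-isotropic lines, that is, the boundary of the hyperbolic space $\mathbb H^n$. We represent its points by Euclidean unit vectors, up to sign. For $\theta\in\partial$, let $\mathcal D_\theta$ be the set of pairs $\PP=(P_1,P_1^\perp)$ where $\dim P_1=r$ and the radical of $q|_{P_1}$ is $\theta$. The fiber $X_\PP$ of $X$ over $\PP$ is a copy of $X_r\times X_{n+1-r}$, and we let $m_\PP$ be its Haar probability measure. The stabilizer of $\theta$ in $K$ is transitive on $\mathcal D_\theta$. Integrating against the invariant probability measure, we put
\[
m_\theta:=\int_{\mathcal D_\theta}m_\PP\,d\PP .
\]

Unless stated otherwise, we assume:
\begin{equation}\label{eq:standing}
\parbox{0.8\textwidth}{$\Ga\subseteq G$ is discrete, Zariski dense and virtually torsion-free, and its Bowen--Margulis--Sullivan measure is finite.}
\end{equation}
This holds for all Zariski dense geometrically finite groups, by \cite{Sul84} and Selberg's lemma. It also holds for some geometrically infinite groups \cite{Pei03}. Let $\de>0$ be the critical exponent of $\Ga$. Let $\sigma$ be the Patterson--Sullivan probability measure on the limit set, so that
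\begin{equation}\label{eq:conformal}
\sigma(\ga E)=\int_E|\ga\theta|^{-\de}\,d\sigma(\theta)\qquad(\ga\in\Ga,\ E\subseteq\partial).
\end{equation}
The density of the limiting measure will be
\[
w(\theta):=\frac{\int_\partial\|\theta\eta^\top J\|^{-\de}\,d\sigma(\eta)}{\int_\partial\int_\partial\|\theta'\eta^\top J\|^{-\de}\,d\sigma(\eta)\,d\sigma(\theta')}.
\]
It is identically $1$ for a left $K$-invariant norm.

\subsection*{Orbits of non-special pairs}
The special points excluded in the next theorem are described in Definition~\ref{def:special}. They exist only for $n=2$, and they are all degenerate.

\begin{theorem}\label{thm:main}
Let $\Ga$ satisfy \eqref{eq:standing}, and let $x\in X$ be a point which is not $\Ga$-special. Then for all $f\in C_c(X)$,
\[
\lim_{T\to\infty}\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}f(\ga\cdot x)=\int_\partial m_\theta(f)\,w(\theta)\,d\sigma(\theta).
\]
\end{theorem}

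For a lattice, $\de=n-1$ and $\sigma$ is the round measure. Theorem~\ref{thm:main} then gives the equidistribution theorems of \cite{BS25} for nondegenerate and for non-special degenerate pairs. It also shows that the densities in \cite{BS25}, which are expressed in terms of the starting subspace, do not depend on that subspace.

The \emph{shape} of a discrete subgroup of $\R^{n+1}$ is its class modulo scalars and orthogonal maps.

\begin{corollary}\label{cor:shapes}
Let $\Ga$ be any Zariski dense subgroup of $G$, discrete or not. Let $x\in X$, and if $n=2$ assume that $x$ is nondegenerate. Then the pairs of shapes of the points of $\Ga\cdot x$ are dense in the product of the two spaces of shapes.
\end{corollary}

\begin{proof}
By \cite{Ben97}, $\Ga$ contains a Zariski dense Schottky subgroup, to which we apply Theorem~\ref{thm:main}. The shape map is proper. It sends every $m_\PP$ to the product of the two Haar measures, which has full support.
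\end{proof}

In particular, the Sargent--Shapira conjecture remains true when $v$ is restricted to one orbit of any Zariski dense group of integral automorphisms of $2xz-y^2$.

\subsection*{Special orbits of degenerate $2$-lattices in $\R^3$}
Let $n=2$. Multiplication by $J$ exchanges the cases $r=1$ and $r=2$, so we take $r=2$ and regard $X$ as the space of classes of $2$-lattices. Identify $G$ with $\PSL(2,\R)$ and $\R^3$ with $\mathrm{Sym}^2(\R^2)$. Each $\theta\in\partial$ is spanned by a square $p_\theta^2$, and the degenerate $2$-lattices are the products $p\Delta$, where $0\ne p\in\R^2$ and $\Delta$ is a lattice in $\R^2$. We have $g(p\Delta)=(gp)(g\Delta)$. This description is taken from \cite{BKL26}; see also \cite{GLS24}.

\begin{definition}\label{def:special}
The point $[p\Delta]$ is \emph{$\Ga$-special} if the orbit $\Ga[\Delta]\subseteq X_2$ is finite.
\end{definition}

\begin{theorem}\label{thm:special}
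Let $n=2$, let $\Ga$ satisfy \eqref{eq:standing}, and let $x=[p\Delta]$ be $\Ga$-special, with $\Ga[\Delta]=\{[\Delta_1],\dots,[\Delta_m]\}$. Then for all $f\in C_c(X)$,
\[
\lim_{T\to\infty}\frac1{\#\Ga_T}\sum_{\ga\in\Ga_T}f(\ga\cdot x)=\frac1m\sum_{i=1}^m\int_\partial f([p_\theta\Delta_i])\,w(\theta)\,d\sigma(\theta).
\]
\end{theorem}

\subsection*{The finiteness assumption}
In view of Corollary~\ref{cor:shapes}, one might hope that Zariski density and discreteness suffice for equidistribution in the fibers. This is false.

\begin{theorem}\label{thm:example}
Let $\|\cdot\|$ be the Euclidean operator norm. For all $n\ge2$, $1\le r\le n$ and $x\in X$ there are a Zariski dense discrete free subgroup $\Ga\subseteq G$ and a sequence $T_m\to\infty$ such that
\[
\lim_{m\to\infty}\frac1{\#\Ga_{T_m}}\sum_{\ga\in\Ga_{T_m}}f(\ga\cdot x)=0\qquad\text{for all }f\in C_c(X).
\]
\end{theorem}

\subsection*{Method and related work}
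Following \cite{BS25}, we reduce the problem to expanding translates of a submanifold in the product of $G/\Ga$ with a space of lattices. When $\Ga$ is thin, the normalized translates accumulate on infinite measures, and Ratner's theorems do not apply to the product. We classify these measures directly in Theorem~\ref{thm:class}. The reason for rigidity when $n\ge3$ is that holonomies in $G$ are conformal maps, those in $\SL(k,\R)$ are projective maps, and the two kinds disagree at second order.

The shearing method we use is Ratner's \cite{Rat83}. It was carried to infinite volume by Flaminio and Spatzier \cite{FS90} and by Mohammadi and Oh \cite{MO16,MO18}. The closest earlier classification is \cite{MO18}, for the product of a geometrically finite quotient and a compact quotient of $\PSL(2,\R)$ or of $\PSL(2,\mathbb C)$. Under \eqref{eq:standing} the measure $\sigma$ is well behaved only at most scales. We deal with this by covering arguments in the spirit of mean porosity \cite{KR97}, using height functions derived from \cite{EMM98,BQ12}. The last step for $n=2$ is modeled on an argument of Benoist and Quint \cite{BQ11}.

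Expanding translates of self-similar measures, and of their smooth images, are known to equidistribute with a rate \cite{BHZ25,Shao26}. Averages of hyperbolic groups along word spheres are treated in \cite{GTT22}. We do not use these results, and our theorems come with no rate.

\section{Patterson--Sullivan estimates}

Put $d:=n-1$ and $e_\pm:=(e_1\pm e_{n+1})/\sqrt2$. Write $v=v_+e_++v_0+v_-e_-$ with $v_0\in\mathrm{Span}(e_2,\dots,e_n)=\R^d$, so that $q(v,v)=2v_+v_-+|v_0|^2$. For $s\in\R$ and $t\in\R^d$ define
\begin{align*}
a(s)v&:=e^sv_+e_++v_0+e^{-s}v_-e_-,\\
u(t)v&:=\bigl(v_++\langle t,v_0\rangle-\tfrac12|t|^2v_-\bigr)e_++(v_0-v_-t)+v_-e_-,
\end{align*}
and $\bar u(t):=Ju(t)J$. These form subgroups $A$, $U$ and $\bar U$, and $a(s)u(t)a(-s)=u(e^st)$. Let $M\cong\SO(d)$ be the centralizer of $A$ in $K$, and let $G^-:=\bar UAM$. Conjugation by $a(s)$, $s\ge0$, does not expand $G^-$. For $n=2$ we choose the identification $G=\PSL(2,\R)$ so that $a(s)=\diag(e^{s/2},e^{-s/2})$ and $u(t)=\begin{bsmallmatrix}1&t\\0&1\end{bsmallmatrix}$. Distances on homogeneous spaces come from right-invariant metrics, and $B_R\subseteq\R^d$ is the open ball of radius $R$ about $0$.

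Let $\Omega:=G/\Ga$, and let $o\in\mathbb H^n$ be the point fixed by $K$. The endpoints of $g\in G$ are $g^+:=\R g^{-1}e_-$ and $g^-:=\R g^{-1}e_+$. Put
\[
\nn(\xi):=u(-\xi)e_-=e_-+\xi-\tfrac12|\xi|^2e_+\qquad(\xi\in\R^d).
\]
For $x=g\Ga$ define a measure on $\R^d$ by $d\mu_x(\xi):=|g^{-1}\nn(\xi)|^\de\,d\sigma(\R g^{-1}\nn(\xi))$. By \eqref{eq:conformal} it is well defined. It depends continuously on $x$, and
\begin{equation}\label{eq:scaling}
\mu_{u(t)x}(E)=\mu_x(E+t),\qquad \mu_{a(s)x}(E)=e^{\de s}\mu_x(e^{-s}E).
\end{equation}
We abbreviate $\mu:=\mu_{e\Ga}$ and $x(s,\xi):=a(s)u(\xi)\Ga$.

Let $\BMS$ and $\BR$ be the Bowen--Margulis--Sullivan probability measure and the $U$-invariant Burger--Roblin measure on $\Omega$. In the Hopf coordinates $(g^+,g^-,s,m)$, their lifts to $G$ have positive continuous densities with respect to $\sigma\otimes\sigma\otimes ds\otimes dm$ and $\Leb\otimes\,\sigma\otimes ds\otimes dm$, respectively. In particular they have the same $U$-invariant null sets. Let $\tilde\sigma$ be the right $M$-invariant lift of $\sigma$ under the map $K\to\partial$, $k\mapsto ke_+$. Up to a constant, the lift of $\BR$ is
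\begin{equation}\label{eq:BR}
\chi\longmapsto\int\chi\bigl(u(t)a(s)k^{-1}\bigr)e^{-\de s}\,dt\,ds\,d\tilde\sigma(k).
\end{equation}
Thus $a(\tau)_*\BR=e^{(\de-d)\tau}\BR$.

\begin{theorem}[Roblin \cite{Rob03}, Winter \cite{Win15}]\label{thm:RW}\leavevmode
\begin{enumerate}
\item The action of $A$ on $(\Omega,\BMS)$ is mixing.
\item The action of $U$ on $(\Omega,\BR)$ is ergodic.
\item With a suitable normalization of $\BR$, for $\psi\in C_c(\Omega)$ and $f\in C_c(\R^d)$,
\[
\lim_{s\to\infty}e^{(d-\de)s}\int\psi(a(s)u(\xi)x)f(\xi)\,d\xi=\BR(\psi)\,\mu_x(f),
\]
uniformly for $x$ in compact sets.
\item As $t\to\infty$, the measures $e^{-\de t}\sum_{\dist(o,\ga o)\le t}\mathrm{Dirac}_{\ga^{-1}o}$ converge on $\mathbb H^n\cup\partial$ to a positive multiple of $\sigma$.
\end{enumerate}
\end{theorem}

For $n\ge3$, parts (1) and (2) are \cite[Theorems 1.1 and 1.2]{Win15}. Part (3) is the asymptotic formula for Haar matrix coefficients \cite[Theorem 1.4]{Win15}, applied to a thickening of the $U$-orbit by a small neighborhood of $e$ in $G^-$. The uniformity holds because, for $g$ near $e$ and bounded $\xi$, we have $u(\xi)g=pu(\xi')$ with $p\in G^-$ near $e$ and $\xi\mapsto\xi'$ close to the identity in $C^1$. The case $n=2$ and part (4) are in \cite{Rob03}. The statements pass from a torsion-free subgroup of finite index to $\Ga$.

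The next lemma is well known, and we include its proof.

\begin{lemma}\label{lem:poly}
The measure $\sigma$ vanishes on proper algebraic subsets of $\partial$. Consequently, given a compact $C\subseteq\Omega$ and $D,\e>0$, there is $\eta>0$ such that
\[
\mu_x\{t\in B_1:|P(t)|\le\eta\sup\nolimits_{B_1}|P|\}\le\e
\]
for all $x\in C$ and all nonzero polynomials $P$ of degree at most $D$.
\end{lemma}

\begin{proof}
Let $V$ be an irreducible algebraic set of least dimension with $\sigma(V)>0$. Distinct $\Ga$-translates of $V$ meet in null sets. By Theorem~\ref{thm:RW}(1), $\Ga$ is ergodic on $(\partial^2,\sigma\otimes\sigma)$, so $\bigcup_\ga\ga V\times\ga V$ is conull. Almost every point of $V$ lies on no other translate, so $V$ is conull. It then contains the limit set, which is Zariski dense, and $V=\partial$.

If the second assertion failed, we could take limits of the points $x$ and of the normalized polynomials. This would give $x\in C$ and $P\ne0$ with $\mu_x\{P=0\}\ge\e$.
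\end{proof}

\begin{lemma}\label{lem:backward}
Let $B\subseteq\R^d$ be bounded and let $\e>0$. There is a compact $C\subseteq\Omega$ with the following property. For all $s,\tau>0$, every $\xi\in B$ outside a set of $\mu$-measure at most $\e$ satisfies
\[
\#\{1\le j\le m:x(s-j\tau,\xi)\notin C\}\le\e m\qquad\text{for all }1\le m\le s/\tau.
\]
\end{lemma}

\begin{proof}
Take a large compact $\mathcal N\subseteq G^-$ and put $\mathcal B:=\{pu(\xi):p\in\mathcal N,\ \xi\in B\}$. Since $\sigma$ has no atoms, the image of the lift of $\BMS$ to $\mathcal B$ under $pu(\xi)\mapsto\xi$ dominates a positive multiple of $\mu|_B$. The projection $\mathcal B\to\Omega$ has bounded multiplicity.

Given a compact $C_0\subseteq\Omega$, choose a compact $C$ containing $a(s)\mathcal N^{-1}a(-s)C_0$ for all $s\ge0$. If $\xi$ violates the conclusion, then for every $p\in\mathcal N$ the point $a(s)pu(\xi)\Ga$ lies in
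\[
\Bigl\{x:\sup_m\frac1m\#\{1\le j\le m:a(-j\tau)x\notin C_0\}>\e\Bigr\}.
\]
By the maximal ergodic theorem this set has $\BMS$-measure at most $\BMS(\Omega\smallsetminus C_0)/\e$. Since $\BMS$ is $A$-invariant, it suffices to take $C_0$ large.
\end{proof}

Fix from now on $\psi\in C_c(\Omega)$ with $\psi\ge0$ and $\BR(\psi)=1$, and put
\[
\Psi_R(x):=\int_{B_R}\psi(u(t)x)\,dt,\qquad\Omega_1:=\{x:\mu_x(B_1)>0\}.
\]
The set $\Omega_1$ is open and $\BMS$-conull. By Theorem~\ref{thm:RW}(3), if $R_j\to\infty$ and $a(-\log R_j)x_j\to x_\infty$, then
\begin{equation}\label{eq:rescale}
R_j^{d-\de}\,\psi(u(R_jt)x_j)\,dt\longrightarrow\mu_{x_\infty}.
\end{equation}

\begin{lemma}\label{lem:scales}\leavevmode
\begin{enumerate}
\item For $\BR$-almost every $x$, the sequence $a(-\tau)x$, $\tau=1,2,\dots$, is equidistributed for $\BMS$, and $\Psi_R(x)=R^{\de+o(1)}$ as $R\to\infty$.
\item In \eqref{eq:rescale}, suppose that $x_\infty\in\Omega_1$ and that the sets $\mathcal T_j\subseteq B_{R_j}$ carry a fixed positive proportion of the integrals $\Psi_{R_j}(x_j)$. Let $\mathcal T$ be the set of subsequential limits of sequences $t_j/R_j$ with $t_j\in\mathcal T_j$. Then $\mathcal T$ is not contained in a countable union of proper algebraic sets.
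\item Sets of positive $\sigma$-measure have Hausdorff dimension at least $\de$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equidistribution is a $U$-invariant property, and it holds $\BMS$-almost everywhere. It implies that consecutive visits $\tau<\tau'$ to a large compact subset of $\Omega_1$ satisfy $\tau'/\tau\to1$. At these visits $\Psi_{e^\tau}(x)\asymp e^{\de\tau}$ by \eqref{eq:rescale}, and $\Psi_R$ is monotone in $R$.

(2) By \eqref{eq:rescale}, the $\mu_{x_\infty}$-measure of the closure of $\bigcup_{j\ge i}\mathcal T_j/R_j$ is bounded below independently of $i$. Hence $\mu_{x_\infty}(\mathcal T)>0$, and Lemma~\ref{lem:poly} applies.

(3) The argument of (1) in forward time, with \eqref{eq:scaling}, gives $\mu_x(B_\rho)=\rho^{\de+o(1)}$ as $\rho\to0$, for $\BMS$-almost every $x$. So $\sigma$ has local dimension $\de$ almost everywhere.
\end{proof}

\section{Action on orthogonal lattices}

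For $k\ge2$, $s\in\R$ and a row vector $b\in\R^{k-1}$, consider the elements
\[
\alpha(s):=\begin{bmatrix}e^{(k-1)s/k}&0\\0&e^{-s/k}I_{k-1}\end{bmatrix},\qquad\ups(b):=\begin{bmatrix}1&b\\0&I_{k-1}\end{bmatrix}
\]
of $\SL(k,\R)$. They satisfy $\alpha(s)\ups(b)\alpha(-s)=\ups(e^sb)$. We use the same symbols, coordinatewise, for a product $Y=\prod_lX_{k_l}$, so that $b\in\bigoplus_l\R^{k_l-1}$. Factors $X_1$ are points and are omitted. Let $m_Y$ be the Haar probability measure on $Y$. A \emph{rational map} on an open set is a polynomial map divided by a polynomial with no zeros in that set.

\begin{lemma}\label{lem:action}
Let $x\in X$ and $Y:=X_r\times X_{n+1-r}$. There exist
\begin{itemize}
\item an open set $\OO\subseteq\R^d$ whose complement is a proper algebraic set,
\item a rational map $\varphi:\OO\to\R^{r-1}\oplus\R^{n-r}$ with invertible derivative, and a point $y_0\in Y$,
\item homeomorphisms $\iota_\xi:Y\to X_{\PP(\xi)}$, continuous in $\xi\in\OO$, with $\PP(\xi)\in\mathcal D_{e_+}$ and $(\iota_\xi)_*m_Y=m_{\PP(\xi)}$,
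\end{itemize}
such that for every $f\in C_c(X)$,
\[
f\bigl(ka(s)u(\xi)\cdot x\bigr)-f\bigl(k\cdot\iota_\xi(\alpha(s)\ups(\varphi(\xi))y_0)\bigr)\longrightarrow0\qquad(s\to\infty),
\]
uniformly for $k\in K$ and $\xi$ in compact subsets of $\OO$. If $n=2$ and $x$ is nondegenerate, then $\varphi$ has degree $2$. If $n=2$ and $x=[p\Delta]$, one may take $\varphi(\xi)=\xi$ and $y_0=[\Delta]$.
\end{lemma}

\begin{proof}
Since $(g^\top)^{-1}=JgJ$, we may replace $\La_2$ by $J\La_2$. Then $G$ acts linearly on both lattices, and their spans $P_1,P_2$ are $q$-orthogonal. With $\ell_\xi(v):=q(v,\nn(\xi))$ and $\pi_\xi(v):=v_0-v_-\xi$ we have
\[
a(s)u(\xi)v=e^s\ell_\xi(v)e_++\pi_\xi(v)+e^{-s}v_-e_-.
\]
Let $\La$ be either of the two lattices, with basis $b_1,\dots,b_k$ and span $P$. Let $\OO$ be the set on which $\ell_\xi(b_1)\ne0$ and $\nn(\xi)\notin P$, for both lattices. Put $\varphi_j(\xi):=\ell_\xi(b_j)/\ell_\xi(b_1)$ for $2\le j\le k$. Let $\iota_{\xi,s}:\R^k\to\R^{n+1}$ be the linear map with columns
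\[
e^{-s}a(s)u(\xi)b_1,\qquad a(s)u(\xi)(b_j-\varphi_j(\xi)b_1)\quad(2\le j\le k).
\]
Then $[a(s)u(\xi)\La]=[\iota_{\xi,s}\,\alpha(s)\ups(\varphi(\xi))\Z^k]$.

As $s\to\infty$, the columns converge locally uniformly to $\ell_\xi(b_1)e_+$ and $c_j:=\pi_\xi(b_j-\varphi_j(\xi)b_1)$. The $c_j$ are independent, because the kernel of $\pi_\xi$ on $\ker\ell_\xi$ is $\R\nn(\xi)$. So the limit $\iota_\xi$ is injective, and the stated convergence follows from the uniform continuity and compact support of $f$.

On $\ker\ell_\xi$ we have $q(v,v')=\langle\pi_\xi v,\pi_\xi v'\rangle$. Hence the vectors $c_j$ of the two lattices span orthogonal subspaces of $\R^d$, of dimensions $r-1$ and $n-r$, and together they form a basis. Since $D\varphi_j(\xi)t=\langle t,c_j\rangle/\ell_\xi(b_1)$, the derivative of the combined map $\varphi$ is invertible.

Let $n=2$, and let $P$ be the plane spanned by the lattice of rank $2$. If $P$ is nondegenerate, no complex isotropic vector is $q$-orthogonal to $P$. So the binary quadratic forms obtained by homogenizing $\ell_\xi(b_1)$ and $\ell_\xi(b_2)$ have no common zero, and $\deg\varphi=2$. If $x=[p\Delta]$, use instead
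\[
a(s)u(\xi)(p\Delta)=(a(s)u(\xi)p)\,(a(s)u(\xi)\Delta).
\]
The line through $a(s)u(\xi)p$ tends to the first axis for all $\xi$ with at most one exception.
\end{proof}

\section{Non-divergence}

One estimate will keep the translates away from the cusp and, when $n=2$, away from certain closed orbits. For a polynomial $P$ on $\R^d$ put $|P|_{s,\xi}:=\sup\{|P(\xi')|:|\xi'-\xi|\le e^{-s}\}$.

\begin{definition}\label{def:height}
A \emph{height} on a ball $B\subseteq\R^d$ is a finite-valued function $h=\sup_\ww h_\ww$ on $[0,\infty)\times\R^d$, the supremum being over a countable family
\[
h_\ww(s,\xi)=-\beta_\ww\bigl(\lambda_\ww s+\log|P_\ww|_{s,\xi}\bigr),
\]
such that for some $D\ge1$ the following hold.
\begin{enumerate}
\item Each $P_\ww$ is a nonzero polynomial of degree at most $D$, and $\beta_\ww,\lambda_\ww\in[1/D,D]$.
\item For every compact $C\subseteq\Omega$ and every $a>0$ there is $H>0$ with this property: if $s\ge H$, $\xi\in B$, $x(s,\xi)\in C$ and $h(s,\xi)\ge H$, then at most $D$ indices satisfy $h_\ww(s,\xi)\ge h(s,\xi)-a$.
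\end{enumerate}
\end{definition}

All norms on polynomials of degree at most $D$ are equivalent. Hence there is $C_1=C_1(D,d)$ such that for $\tau\ge1$ and $|\xi-\xi'|\le2e^{-s}$,
\begin{equation}\label{eq:lip}
|h_\ww(s,\xi')-h_\ww(s,\xi)|\le C_1,\qquad|h_\ww(s+\tau,\xi)-h_\ww(s,\xi)|\le C_1\tau.
\end{equation}
The same bounds hold for $h$. In particular, $h$ is locally bounded as soon as it is finite at one point.

\begin{proposition}\label{prop:nondiv}
Let $h$ be a height on $B$. Then
\begin{equation}\label{eq:nondivPS}
\lim_{H\to\infty}\limsup_{s\to\infty}\mu\{\xi\in B:h(s,\xi)\ge H\}=0.
\end{equation}
Moreover, for compact sets $B'\subseteq B$ and $C\subseteq\Omega$,
\begin{equation}\label{eq:nondivLeb}
\lim_{H\to\infty}\limsup_{s\to\infty}e^{(d-\de)s}\Leb\{\xi\in B':x(s,\xi)\in C,\ h(s,\xi)\ge H\}=0.
\end{equation}
\end{proposition}

\begin{proof}
Put $c_1:=1/(2D^2)$ and $\kappa:=c_1/(3c_1+3C_1)$. Let $0<\e<\kappa$, and take $C$ from Lemma~\ref{lem:backward}. We consider only $\xi\in\supp\mu$, so we may intersect $C$ with the closed set $\{x:0\in\supp\mu_x\}$. Then $\mu_x(B_1)$ is bounded below on $C$.

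Let $\tau$ be large, to be fixed below. Let $H$ be given by Definition~\ref{def:height}(2) for $C$ and $a:=(c_1+C_1)\tau+2C_1$. Fix $s$, and put $s_j:=s-j\tau$ and $\rho_j:=e^{-s_j}$. Call $j\ge1$ \emph{rare} for $\xi\in B\cap\supp\mu$ if
\[
s_j\ge H,\quad x(s_j,\xi)\in C,\quad h(s_j,\xi)\ge H,\quad h(s_j+\tau,\xi)>h(s_j,\xi)-c_1\tau.
\]

\emph{Step 1: rare indices are unlikely.} Let $\e':=4^{-1/\kappa}$, and let $B^+$ be the $1$-neighborhood of $B$. We claim that if $\tau$ is large, then for every finite set $\mathcal J$ the set $E$ of points for which all $j\in\mathcal J$ are rare satisfies
\begin{equation}\label{eq:rare}
\mu(E)\le(\e')^{\#\mathcal J}\mu(B^+).
\end{equation}
Let $j\in\mathcal J$ and $\xi,\xi'\in E$ with $|\xi-\xi'|\le2\rho_j$. Since $j$ is rare for $\xi'$, by \eqref{eq:lip} some $\ww$ satisfies
\[
h_\ww(s_j+\tau,\xi')>h(s_j,\xi)-c_1\tau-C_1.
\]
By \eqref{eq:lip} again, $h_\ww(s_j,\xi)\ge h(s_j,\xi)-a$. So $\ww$ is one of at most $D$ indices determined by $(s_j,\xi)$. Since $h\ge h_\ww$ and $\beta_\ww\lambda_\ww\ge2c_1$, the last display also gives, for large $\tau$,
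\[
|P_\ww|_{s_j+\tau,\xi'}\le\eta_\tau|P_\ww|_{s_j,\xi},\qquad\eta_\tau:=e^{-(c_1\tau-C_1)/D}.
\]
Write $E^{(\rho)}$ for the $\rho$-neighborhood of $E$. We have shown that $E^{(\rho_{j-1})}\cap B(\xi,\rho_j)$ is covered by at most $D$ sets $\{|P_\ww|\le\eta_\tau|P_\ww|_{s_j,\xi}\}$. By Lemma~\ref{lem:poly} and \eqref{eq:scaling}, we can fix $\tau$, depending only on $C$ and $D$, so that
\[
\mu\bigl(E^{(\rho_{j-1})}\cap B(\xi,\rho_j)\bigr)\le5^{-d}\e'\mu(B(\xi,\rho_j)).
\]
Let $\xi$ run over a maximal $\rho_j/2$-separated subset of $E$. The balls $B(\xi,\rho_j)$ cover $E^{(\rho_{j-1})}$ and have multiplicity at most $5^d$. Hence $\mu(E^{(\rho_{j-1})})\le\e'\mu(E^{(\rho_j)})$. Iterating over $j\in\mathcal J$ gives \eqref{eq:rare}.

\emph{Step 2: a large height forces many rare indices.} Choose $H'\ge H$ larger than the supremum of $h$ on $[H,H+\tau]\times B$. Let $m_0\ge1/\kappa$ and $s\ge H$. Suppose that $\xi$ is not exceptional in Lemma~\ref{lem:backward} and that $h(s,\xi)\ge H'+C_1\tau m_0$. Let $m$ be least with $h(s_m,\xi)<H'$. Then $s_m\ge H$, and $m\ge m_0$ by \eqref{eq:lip}.

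The increments $h(s_j+\tau,\xi)-h(s_j,\xi)$, $1\le j\le m$, have positive sum and are at most $C_1\tau$. They are at most $-c_1\tau$ unless $j=m$, or $x(s_j,\xi)\notin C$, or $j$ is rare. So more than $3\kappa m$ indices are of these three kinds, and at least $\kappa m$ of them are rare. By \eqref{eq:rare},
\[
\mu\{\xi\in B:h(s,\xi)\ge H'+C_1\tau m_0\}\le\e+\sum_{m\ge m_0}2^m4^{-m}\mu(B^+).
\]
This proves \eqref{eq:nondivPS}.

\emph{Step 3.} Let $C$ now be any compact set, and let $E$ be the set in \eqref{eq:nondivLeb}. Choose $\rho,c>0$ with $\mu_x(B_\rho)\ge c$ on $C$. For $\xi\in E$ the ball $B(\xi,\rho e^{-s})$ has $\mu$-measure at least $ce^{-\de s}$. On this ball $h(s,\cdot)\ge H-O(1)$, and for large $s$ it lies in $B$. By Fubini's theorem,
\[
ce^{-\de s}\Leb(E)\le\int_E\mu(B(\xi,\rho e^{-s}))\,d\xi\ll e^{-ds}\mu\{\xi\in B:h(s,\xi)\ge H-O(1)\}.\qedhere
\]
\end{proof}

\subsection{The cusp}
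For a unimodular lattice $y\in X_k$ put
\[
\mathrm{ht}(y):=\max_W\frac{-\log\mathrm{covol}(W)}{i(k-i)},
\]
where $W$ runs over the primitive sublattices of rank $i$, $0<i<k$. By Mahler's criterion this is a proper function.

\begin{lemma}\label{lem:cusp}
Let $y\in X_k$, and let $\varphi$ be a rational map to $\R^{k-1}$ with surjective derivative, defined near $\overline B$. There is a height on $B$ which equals $\mathrm{ht}(\alpha(s)\ups(\varphi(\xi))y)+O(1)$ for $\xi\in B$ and large $s$.
\end{lemma}

\begin{proof}
Let $\ww\in\bigwedge^i\R^k$ represent a primitive sublattice of $y$. Write $\ww=e_1\wedge\ww'+\ww''$, where $\ww'$ and $\ww''$ do not involve $e_1$. Then $\ups(b)\ww=e_1\wedge(\ww'+b\lrcorner\ww'')+\ww''$, where $\lrcorner$ denotes contraction. The linear map $b\mapsto b\lrcorner\ww''$ has norm comparable to $|\ww''|$, and $\varphi$ is a submersion. Therefore
\[
|\alpha(s)\ups(\varphi(\xi))\ww|\asymp e^{(1-i/k)s}\bigl(|\ww'+\varphi(\xi)\lrcorner\ww''|+e^{-s}|\ww''|\bigr)\asymp e^{(1-i/k)s}|P_\ww|_{s,\xi}^{1/2},
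\]
where $P_\ww:=|p_0(\ww'+\varphi\lrcorner\ww'')|^2$ and $p_0$ is the denominator of $\varphi$. Take $\lambda_\ww=2(1-i/k)$ and $\beta_\ww=1/(2i(k-i))$.

It remains to check Definition~\ref{def:height}(2). Suppose that two distinct primitive sublattices $W,W'$ of rank $i$ both realize the maximum $\mathrm{ht}$ up to an error $a$. Their intersection and sum have ranks $i-j$ and $i+j$ with $j\ge1$. The inequality $\mathrm{covol}(W\cap W')\,\mathrm{covol}(W+W')\le\mathrm{covol}(W)\,\mathrm{covol}(W')$ gives
\[
2i(k-i)(\mathrm{ht}-a)\le\bigl(2i(k-i)-2j^2\bigr)\mathrm{ht}.
\]
So $\mathrm{ht}\le k^2a$.
\end{proof}

\subsection{The case of $n=2$}
Here $d=1$ and $G=\PSL(2,\R)$ acts on $X_2$, with $\alpha=a$ and $\ups=u$. We say that $(\varphi,y_0)$ is \emph{non-special} if either $\deg\varphi\ge2$, or $\varphi(\xi)=\xi$ and $\Ga y_0$ is infinite. Where $\varphi'>0$, put
\begin{equation}\label{eq:ytilde}
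\tilde y(s,\xi):=a(s-\log\varphi'(\xi))\,u(\varphi(\xi))\,y_0.
\end{equation}

\begin{lemma}\label{lem:heights2}\leavevmode
\begin{enumerate}
\item Let $(\varphi,y_0)$ be non-special with $\varphi'>0$ near $\overline B$, and let $F\subseteq X_2$ be a finite $\Ga$-orbit. There is a height $h$ on $B$ such that for every $H$ there is $\rho>0$ with the following property. If $s$ is large, $\xi\in B$ and $\dist(\tilde y(s,\xi),a(s)u(\xi)F)<\rho$, then $h(s,\xi)\ge H$.
\item For distinct $y,y'\in X_2$,
\[
\lim_{\rho\to0}\limsup_{s\to\infty}\mu\{\xi\in B:\dist(a(s)u(\xi)y,a(s)u(\xi)y')<\rho\}=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $N(g):=|g_{11}-g_{22}|+|g_{12}|+|g_{21}|$ is proper on $G$, vanishes only at $e$, and is comparable to $\dist(g,e)$ near $e$. Let $p_0$ be the denominator of $\varphi$. For $g\in G$, let $P_g(\xi)$ be $p_0(\xi)$ times the upper right entry of $u(\varphi(\xi))gu(-\xi)$. It vanishes identically only if $\varphi$ is the M\"obius map $\xi\mapsto-g(-\xi)$. Put
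\[
h_g:=-s-\log|P_g|_{s,\xi},\qquad\tilde g:=a(s-\log\varphi'(\xi))\,u(\varphi(\xi))\,g\,u(-\xi)a(-s).
\]
For $|t|\le1$ and $\xi'=\xi+e^{-s}t$, the number $e^s\varphi'(\xi)^{-1/2}P_g(\xi')/p_0(\xi')$ is the upper right entry of $u(t+O(e^{-s}))\,\tilde g\,u(-t)$. That entry equals
\[
\tilde g_{12}+(\tilde g_{22}-\tilde g_{11})t-\tilde g_{21}t^2+O\bigl(e^{-s}(1+N(\tilde g))\bigr).
\]
Hence for large $s$,
\begin{equation}\label{eq:disp}
e^{-h_g(s,\xi)}+e^{-s}\asymp N(\tilde g)+e^{-s}.
\end{equation}
When $\varphi(\xi)=\xi$, the terms $e^{-s}$ may be omitted.

(1) Let $h:=\sup\{h_g:y_0\in gF\}$. All the polynomials are nonzero, since $(\varphi,y_0)$ is non-special. The corresponding elements $\tilde g$ are those which move a point of $a(s)u(\xi)F$ to $\tilde y(s,\xi)$. They form a closed discrete set, so $h$ is finite by \eqref{eq:disp}. The finite set $a(s)u(\xi)F$ depends only on $x(s,\xi)$, and does so continuously. So when $x(s,\xi)$ lies in a compact set, at most one $\tilde g$ lies in a fixed small neighborhood of $e$. Now \eqref{eq:disp} gives Definition~\ref{def:height}(2) and the assertion.

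(2) Take $\varphi(\xi)=\xi$. Let $h$ be the supremum of the $h_g$ with $gy=y'$ and of four times the functions $h_\ww$ of Lemma~\ref{lem:cusp} for $y$. Suppose that two distinct elements $g$ satisfy $h_g\ge h-a$, with $h$ large. Then the stabilizer of $a(s)u(\xi)y$ contains a nontrivial element within $O(e^{a-h})$ of $e$. This lattice therefore has a nonzero vector of length $O(e^{(a-h)/2})$. So $h\ge2(h-a)-O(1)$, which bounds $h$. Together with Lemma~\ref{lem:cusp}, this shows that $h$ is a height. Apply \eqref{eq:nondivPS}.
\end{proof}

\section{Invariant measures}

Let $Y=\prod_lX_{k_l}$, and let $S=(S_l):\R^d\to\bigoplus_l\R^{k_l-1}$ be linear and surjective. The group $\R^d$ acts on $Z:=\Omega\times Y$ by
\[
u_t(x,y):=(u(t)x,\ups(St)y).
\]
Let $\mathcal P_S$ be the set of invariant Radon measures $\nu$ on $Z$ whose projection to $\Omega$ is $\BR$. We write $\nu_x$ for the conditional probability measures on $Y$. Let $\Yr$ be the set of $y\in Y$ such that, for some $l$, the vector $e_1$ lies in a proper subspace spanned by vectors of the lattice $y_l$.

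\begin{theorem}\label{thm:class}
Let $\nu\in\mathcal P_S$ be ergodic, with $\nu(\Omega\times\Yr)=0$.
\begin{enumerate}
\item If $n\ge3$, then $\nu=\BR\otimes m_Y$.
\item If $n=2$, $Y=X_2$ and $S=1$, then either $\nu=\BR\otimes m_Y$, or there are a finite $\Ga$-orbit $F\subseteq X_2$ and $b\in\R$ such that $\nu$ is carried by $\{(g\Ga,u(b)gy):g\in G,\ y\in F\}$.
\end{enumerate}
\end{theorem}

\subsection{Generalities}
Since $\BR$ is ergodic, the ergodic components of any $\nu\in\mathcal P_S$ can be normalized to lie in $\mathcal P_S$. Let $z\mapsto\nu^z$ be an invariant Borel version of the decomposition. The action is essentially free, because $\sigma$ gives no mass to the countably many parabolic fixed points. By Hochman's ratio ergodic theorem \cite{Hoc10}, for $f\in L^1(\nu)$ and $\nu$-almost every $z=(x,y)$,
\begin{equation}\label{eq:ratio}
\lim_{R\to\infty}\frac1{\Psi_R(x)}\int_{B_R}f(u_tz)\,dt=\nu^z(f).
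\end{equation}
Call $z$ \emph{generic} if this holds for all $f\in C_c(Z)$. Let $\ups(b)$ act on $Z$ through the second coordinate. It commutes with $u_t$, so
\begin{equation}\label{eq:generic}
\nu^{\ups(b)z}=\ups(b)_*\nu^z\qquad\text{whenever $z$ and $\ups(b)z$ are generic.}
\end{equation}
We say that a measure has a \emph{fiber symmetry} if it is invariant under $\ups(\R b)$ for some $b\ne0$.

\begin{lemma}\label{lem:ratner}
Let $\nu$ be as in Theorem~\ref{thm:class}. If $\nu$ has a fiber symmetry, then it is invariant under one of the groups $\SL(k_l,\R)$.
\end{lemma}

\begin{proof}
Put $L:=\prod_l\SL(k_l,\R)$, and let $\nu$ be $\ups(\R b)$-invariant. For $y=gL(\Z)\in Y$, let $\mathbf H$ be the smallest $\Q$-subgroup containing $g^{-1}\ups(\R b)g$. By Ratner's equidistribution theorem \cite{Rat91} and \cite[Proposition 3.2]{Sha91}, the orbit $\ups(\R b)y$ is equidistributed in the finite volume orbit $g\mathbf H(\R)^\circ L(\Z)/L(\Z)$. Almost every $\nu_x$ is an average of these homogeneous measures.

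Let $p_{\mathbf H}$ be a primitive integral vector spanning the top exterior power of $\mathrm{Lie}(\mathbf H)$, and put $p_y:=\Ad(g)p_{\mathbf H}$. Up to sign this is a Borel function of $y$, and $p_{\ups(b')y}=\pm\Ad(\ups(b'))p_y$ for all $b'$. Choose $M_0$ so that $\psi\cdot1_{\{|p_y|\le M_0\}}$ has positive integral.

For almost every $(x,y)$, Lemma~\ref{lem:scales}(1) gives $R_j\to\infty$ such that $a(-\log R_j)x$ converges in $\Omega_1$. By \eqref{eq:ratio}, the polynomial $t\mapsto\Ad(\ups(St))p_y$ is bounded by $M_0$ on sets $\mathcal T_j$ as in Lemma~\ref{lem:scales}(2). If it were nonconstant, its top homogeneous part would vanish on $\mathcal T$, contrary to that lemma. So it is constant. Since $S$ is onto, the stabilizer $\mathbf N$ of $p_{\mathbf H}$ contains $g^{-1}\ups(b')g$ for every $b'$.

Fix $l$ and put $v:=g_l^{-1}e_1$. The complex Lie algebra of $\mathbf N$ contains $v\otimes f$ for all linear forms $f$ with $f(v)=0$. As $\mathbf N$ is defined over $\Q$, the same holds for every conjugate of $v$ under $\mathrm{Aut}(\mathbb C)$. Since $y\notin\Yr$, these conjugates contain a basis of $\mathbb C^{k_l}$. In that basis we obtain all off-diagonal elementary matrices, so $\mathbf N\supseteq\SL_{k_l}$. This holds for every $l$. Thus $\mathrm{Lie}(\mathbf H)$ is a nonzero ideal, and $\mathbf H$ contains a simple factor. By ergodicity the same factor works for almost every point.
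\end{proof}

Let $\bar\ups(c)$ be the transpose of $\ups(c)$, now with $c$ regarded as a column. Let $\mathcal N_0$ be a compact neighborhood of $e$ in the block diagonal subgroup of $\prod_l\SL(k_l,\R)$ centralizing $\alpha$. The \emph{box} at $(x_*,y_*)\in Z$ consists of the points
\[
\bigl(\bar u(v)x_*,\ \ups(b)\,\zeta\,\bar\ups(c)\,y_*\bigr),\qquad|v|,|b|,|c|\le1,\quad\zeta\in\mathcal N_0.
\]
\emph{When $n=2$ we impose $v=0$ in this definition.}

\begin{proposition}\label{prop:shear}
Let $\nu\in\mathcal P_S$, and suppose that almost no ergodic component of $\nu$ has a fiber symmetry. There is a conull set $Z_0\subseteq Z$ such that, in every box, the set of coordinates $(v,c)$ of the points of $Z_0$ has Hausdorff dimension zero.
\end{proposition}

\begin{proof}
Let $0<\e<1/2$. Choose a compact $C\subseteq\Omega_1$ whose interior has $\BMS$-measure greater than $1-\e$, and put $\kappa:=\inf_C\mu_x(B_1)/\sup_C\mu_x(B_2)>0$. Let $\mathcal K\subseteq Z$ be a compact set of generic points on which $z\mapsto\nu^z$ is continuous and no $\nu^z$ has a fiber symmetry. For $N_0\ge1$, let $\Sigma$ be the set of $z=(x,y)\in\mathcal K$ such that
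\begin{align}
\#\{1\le\tau\le N:a(-\tau)x\notin C\}&\le\e N&&(N\ge N_0),\label{eq:Sig1}\\
\int_{B_R}\psi(u(t)x)\,1_{Z\smallsetminus\mathcal K}(u_tz)\,dt&\le\frac\kappa{10}\Psi_R(x)&&(R\ge N_0).\label{eq:Sig2}
\end{align}
By Lusin's theorem, Lemma~\ref{lem:scales}(1) and \eqref{eq:ratio}, countably many such sets $\Sigma$ cover a conull set. It therefore suffices to bound the dimension for $\Sigma$ by a quantity which tends to $0$ with $\e$.

Fix a box, and on its coordinates consider the pseudometric
\[
\varrho(z,z'):=\max\bigl(|v-v'|^{1/2},\ |\zeta-\zeta'|,\ |c-c'|^{1/2}\bigr).
\]

\emph{Claim. There is $\tau_0$ such that no integer $\tau\ge\tau_0$ and no points $z=(x,y)$, $z'$ of $\Sigma$ in the box satisfy both $a(-\tau)x\in C$ and $e^{-\tau-1}<\varrho(z,z')\le e^{-\tau}$.}

We first deduce the dimension bound. Every set of $\varrho$-diameter at most $e^{-\tau}$ splits into $D_0$ sets of diameter at most $e^{-\tau-1}$, where $D_0$ depends only on the dimensions. Sort the points of $\Sigma$ according to the set $\mathcal J$ of $\tau\le N$ with $a(-\tau)x\notin C$. Within one class, the Claim shows that no splitting is needed at the scales $\tau\notin\mathcal J$ with $\tau_0\le\tau\le N$. So the class is covered by $O(D_0^{\e N})$ sets of diameter at most $e^{-N}$. By \eqref{eq:Sig1} there are at most $\sum_{i\le\e N}\binom Ni$ classes. The dimension is thus at most $\e\log D_0-\e\log\e-(1-\e)\log(1-\e)$, as required.

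Suppose that the Claim fails along a sequence $(z_j,z_j',\tau_j)$ with $\tau_j\to\infty$. We drop the index $j$, put $R:=e^\tau$, and pass to subsequences freely. We may assume that $z\to z_\infty$ and $z'\to z_\infty'$ in $\mathcal K$, and that $a(-\tau)x\to x_\infty\in C$. We have
\[
x'=\bar u(v'')x,\qquad y'=\ups(b')\zeta''\bar\ups(c'')\ups(-b)y,
\]
where $v''=v'-v$, $\zeta''=\zeta'\zeta^{-1}$ and $|c''|\asymp|c'-c|$. Write the $l$-th component of $\zeta''$ as $\diag(a_l,A_l)$ with $a_l$ a scalar. We may assume that
\[
R^2v''\to\bv,\qquad R(A_l-a_lI)\to\mathbf A_l,\qquad R^2c''_l\to\mathbf c_l,\qquad b'-b\to\mathbf b.
\]
Since $\varrho\asymp1/R$ and $a_l\det A_l=1$, at least one of $\bv$, $\mathbf A_l$, $\mathbf c_l$ is nonzero.

\emph{Step 1: the displacement.} Applying $\bar u(-v'')$ to $\nn(t)$ shows that $u(t)\bar u(v'')=p(t)u(f(t))$, where $p(t)\in G^-$ and
\[
f(t)=\frac{t-\frac12|t|^2v''}{1-\langle v'',t\rangle+\frac14|t|^2|v''|^2}.
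\]
Uniformly on $B_{2R}$, the Jacobian of $f$ tends to $1$ and $p(t)\to e$. Indeed, $a(-\tau)p(t)a(\tau)=u(t/R)\bar u(Rv'')u(-f(t)/R)$ tends to $e$, and conjugation by $a(\tau)$ does not expand $G^-$. If $t/R\to\bt$, then
\[
f(t)-t\longrightarrow Q(\bt):=\langle\bv,\bt\rangle\bt-\tfrac12|\bt|^2\bv.
\]
We have $u_tz'=(p(t),\Theta(t))\,u_{f(t)}z$, where
\[
\Theta(t):=\ups(St+b')\,\zeta''\,\bar\ups(c'')\,\ups(-Sf(t)-b).
\]
With the row vectors $\omega:=S_lt+b_l'$ and $\tilde\omega:=S_lf(t)+b_l$, the $l$-th component of $\Theta(t)$ is
\[
\begin{bmatrix}a_l+\omega A_lc_l''&\ \omega(A_l-a_lI)+a_l(\omega-\tilde\omega)-(\omega A_lc_l'')\tilde\omega\\ A_lc_l''&A_l-A_lc_l''\tilde\omega\end{bmatrix}.
\]
Hence $\Theta(t)\to\ups(\Pi(\bt))$ when $t/R\to\bt$, where
\[
\Pi_l(\bt):=\mathbf b_l+(S_l\bt)\mathbf A_l-S_lQ(\bt)-\bigl((S_l\bt)\mathbf c_l\bigr)S_l\bt.
\]

The polynomial $\Pi$ is not constant. This is clear if $\bv=0$, since each $S_l$ is onto. If $\bv\ne0$ then $d\ge2$. Were the quadratic part of $\Pi_l$ zero, we would have
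\[
\tfrac12|\bt|^2S_l\bv=\bigl(\langle\bv,\bt\rangle+(S_l\bt)\mathbf c_l\bigr)S_l\bt\qquad\text{for all }\bt.
\]
The linear form in parentheses has a nonzero kernel, so $S_l\bv=0$. The form must then vanish identically. Evaluating it at $\bt=\bv$ gives $|\bv|^2=0$, a contradiction.

\emph{Step 2: simultaneous returns.} Since $Rv''\to0$, we also have $a(-\tau)x'\to x_\infty$. By \eqref{eq:rescale},
\[
\Psi_R(x)\sim R^\de\mu_{x_\infty}(B_1),\qquad\Psi_{2R}(x')\sim R^\de\mu_{x_\infty}(B_2).
\]
Choose $\psi_1\in C_c(\Omega)$, $\psi_1\ge0$, equal to $1$ near $\supp\psi$. Then
\[
\psi(u(f(t))x)\le\psi(u(t)x')+o(1)\,\psi_1(u(f(t))x),
\]
and $\int_{B_R}\psi_1(u(t')x)\,dt'=O(R^\de)$ by Theorem~\ref{thm:RW}(3). Also $f(B_{2R})\supseteq B_R$. Apply \eqref{eq:Sig2} to $z$ with radius $R$, and to $z'$ with radius $2R$. We find that the set of $t'=f(t)\in B_R$ for which both $u_{t'}z$ and $u_tz'$ lie in $\mathcal K$ carries at least half of $\Psi_R(x)$. Let $\mathcal T$ be the corresponding limit set in Lemma~\ref{lem:scales}(2).

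Let $\bt\in\mathcal T$. Along a subsequence, $u_{t'}z$ converges to some $\hat z\in\mathcal K$, and by Step~1, $u_tz'$ converges to $\ups(\Pi(\bt))\hat z\in\mathcal K$. The map $z\mapsto\nu^z$ is invariant, and it is continuous on $\mathcal K$. So \eqref{eq:generic} gives
\[
\nu^{z'_\infty}=\ups(\Pi(\bt))_*\nu^{z_\infty}\qquad(\bt\in\mathcal T).
\]
By Lemma~\ref{lem:scales}(2), $\Pi(\mathcal T)$ is uncountable. So the closed group $\{b:\ups(b)_*\nu^{z_\infty}=\nu^{z_\infty}\}$ is uncountable and contains a line. This contradicts the choice of $\mathcal K$ and proves the Claim.
\end{proof}

\subsection{The case of $n\ge3$}
\begin{proof}[Proof of Theorem~\ref{thm:class}(1)]
We use induction on the number of factors of $Y$, the case of no factors being trivial. Suppose that $\nu$ has no fiber symmetry. Let $Z_0$ be given by Proposition~\ref{prop:shear}; we may take it $\sigma$-compact. Its projection to $\Omega$ is $\BR$-conull. The conditional measures of $\BR$ on the $\bar U$-orbits correspond, under $g\mapsto g^-$, to measures equivalent to $\sigma$. So for some $x_*$, the set of $v$ such that $\bar u(v)x_*$ lies in the projection has positive dimension, by Lemma~\ref{lem:scales}(3). But $\bar Ux_*\times Y$ is covered by countably many boxes, a contradiction.

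By Lemma~\ref{lem:ratner}, $\nu$ is therefore the product of the Haar measure on one factor $X_{k_l}$ with its projection to the remaining factors. The inductive hypothesis applies to that projection.
\end{proof}

\subsection{The case of $n=2$}
Now $Y=X_2$, $S=1$ and $\ups=u$. The two quadratic terms of $\Pi$ can cancel, which is why we took $v=0$ in the boxes. The positive dimension has to come from the fibers instead.

\begin{lemma}\label{lem:dimension}
Let $\nu\in\mathcal P_1$ satisfy $\nu(\Omega\times\Yr)=0$, and let $\mathcal N\subseteq G$ be compact. For $\nu$-almost every $(x,y)$ with $\psi(x)>0$,
\[
\nu_x\{gy:g\in\mathcal N\smallsetminus U,\ |g_{21}|\le\rho\}=O(\rho^{\de/50})\qquad(\rho\to0).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:scales}(1) it suffices to treat the points $x$ in
\[
\Omega(R_0):=\{x:R^{31\de/32}\le\Psi_R(x)\le R^{33\de/32}\text{ for all }R\ge R_0\}.
\]
Let $\hat\nu$ be either $\nu$ or the measure on $\Omega\times Y^2$ with fibers $\nu_x\otimes\nu_x$ over $\BR$. Both are invariant under the diagonal action of $U$. Let $\mathcal E$ be a Borel set lying over $\Omega(R_0)$. Suppose that for every $z$ the set $\{|t|<R:u_tz\in\mathcal E\}$ is covered by $O(1)$ intervals of length $R^{7/8}$. By invariance, for large $R$,
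\begin{equation}\label{eq:transport}
\int_{\mathcal E}\psi\,d\hat\nu=\int\psi(x)\int_{-R}^R\frac{1_{\mathcal E}(u_tz)\,\psi(u(t)x)}{\Psi_R(u(t)x)}\,dt\,d\hat\nu(z)\ll R^{\frac78\cdot\frac{33\de}{32}-\frac{31\de}{32}}\le R^{-\de/16}.
\end{equation}
Write $y^R:=a(-\log R)y$. Let $Y_0$ be the compact set of unimodular lattices with no nonzero vector shorter than $1$.

\emph{Step 1: for almost every $(x,y)$ as above and all large $R$, there is $R'\in[R^{3/4},R]$ with $y^{R'}\in Y_0$.}

Let $\mathcal E_R$ be the set of points over $\Omega(R_0)$ such that $y$ has a primitive vector $(v_1,v_2)$ with $1\le R^{1/2}|v_2|\le2$ and $|v_1/v_2|\le R^{7/8}$. If $u_t(x,y)\in\mathcal E_R$ with $|t|<R$, then $t$ is within $R^{7/8}$ of $-v_1/v_2$ for a primitive vector $(v_1,v_2)\in y$ whose image in $y^R$ has length at most $5$. There are $O(1)$ such vectors. By \eqref{eq:transport} and the Borel--Cantelli lemma, almost every point with $\psi(x)>0$ lies in only finitely many of the sets $\mathcal E_{2^j}$.

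Suppose that $y^{R'}\notin Y_0$ for all $R'\in[R^{3/4},R]$. Two independent vectors of a unimodular lattice cannot both be shorter than $1$. So a single primitive vector $(v_1,v_2)\in y$ is short throughout, and $|v_1|<R^{3/8}$, $|v_2|<R^{-1/2}$. Also $v_2\ne0$, as $y\notin\Yr$. Then $(x,y)\in\mathcal E_{2^j}$ for the power $2^j\in[v_2^{-2},2v_2^{-2})$, which exceeds $R$. This proves Step~1.

\emph{Step 2.} Put $Y_1:=\bigcup_{|s|\le1}a(s)Y_0$. Let $\mathcal E'_R$ be the set of $(x,y,y')$ over $\Omega(R_0)$ such that $y^R\in Y_1$ and $y'=gy$ for some $g\in\mathcal N$ with
\[
R|g_{21}|\le2,\qquad|g_{11}-g_{22}|+R|g_{21}|\ge R^{-1/2}.
\]
Suppose that $u_t(x,y,y')\in\mathcal E_R'$ with $|t|<R$, and let $g$ be the corresponding element. Put
\[
g_0:=u(-t/R)\begin{bmatrix}g_{11}&g_{12}/R\\Rg_{21}&g_{22}\end{bmatrix}u(t/R).
\]
This element is bounded and maps $y^R$ to $(y')^R$, and $y^R$ lies in a fixed compact set. So $(x,y,y')$ leaves $O(1)$ possibilities for $g_0$.

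The upper right entry of $u(\tau)g_0u(-\tau)$ is a polynomial in $\tau$ of degree at most $2$. At $\tau=t/R$ its value is $O(1/R)$, while one of its first two derivatives is $\gg R^{-1/2}$ in absolute value. So $t/R$ is within $O(R^{-1/4})$ of one of its complex roots, and \eqref{eq:transport} applies to $\mathcal E'_R$. By Markov's inequality and Borel--Cantelli, for almost every $(x,y)$ with $\psi(x)>0$,
\begin{equation}\label{eq:slice}
\nu_x\{y':(x,y,y')\in\mathcal E'_{R}\}\le R^{-\de/32}\qquad\text{for all large }R=2^j.
\end{equation}

Now let $g\in\mathcal N\smallsetminus U$ with $|g_{21}|\le\rho$, where $\rho$ is small. If $g_{21}\ne0$, apply Step~1 at the scale $|g_{21}|^{-1}$ and round $R'$ up to a power $R$ of $2$. Then $R\ge\rho^{-3/4}$ and $(x,y,gy)\in\mathcal E'_R$. If $g_{21}=0$, then $g_{11}\ne g_{22}$, and Step~1 gives arbitrarily large such $R$. Summing \eqref{eq:slice} over $R=2^j\ge\rho^{-3/4}$ proves the lemma.
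\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}(2)]
By Lemma~\ref{lem:ratner} we may assume that $\nu$ has no fiber symmetry.

\emph{Step 1: finite fibers and invariance under $A$.} The measures $\nu_\tau:=e^{(1-\de)\tau}(a(\tau),a(\tau))_*\nu$ lie in $\mathcal P_1$. They are ergodic, have no fiber symmetry, and give no mass to $\Omega\times\Yr$. Put $\bar\nu:=\int_0^1\nu_\tau\,d\tau$.

Two points of a box differ by an element $g$ of a fixed compact set, with $|g_{21}|\asymp|c-c'|$. Suppose that $\bar\nu_x(Uy)=0$ for $\bar\nu$-almost every $(x,y)$. By Lemma~\ref{lem:dimension}, for almost every $x$ with $\psi(x)>0$, the restriction of $\bar\nu_x$ to a box projects to a measure in the coordinate $c$ whose lower local dimension is almost everywhere positive. This contradicts Proposition~\ref{prop:shear}.

Hence, for a set of $(\tau,\tau')$ of positive measure, $(\nu_\tau)_x\otimes(\nu_{\tau'})_x$ charges the relation $\{y'\in Uy\}$ for a set of $x$ of positive measure. Taking generic points as in \eqref{eq:generic}, we find that $\nu_{\tau'}=u(b)_*\nu_\tau$ for some $b$.

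Consider the closed subgroup $\mathcal S:=\{u(b)a(\tau):u(b)_*\nu_\tau=\nu\}$ of $AU$. Its image in $A$ contains a set of positive measure, so it is all of $A$. Then $\mathcal S\cap U$ is normalized by $A$. It is not all of $U$, so it is trivial. Therefore $\mathcal S$ is abelian, and it is conjugate to $A$ by an element of $U$. Translating $\nu$ in the fibers, we may assume that $\nu_\tau=\nu$ for all $\tau$.

The measures $\nu_x\otimes\nu_x$ still charge $\{y'\in Uy\}$. By \eqref{eq:generic} and $\mathcal S\cap U=\{e\}$, they charge the diagonal. The invariant function $(x,y)\mapsto\nu_x(\{y\})$ is therefore a positive constant, so $\nu_x$ is uniform on a finite set $\Upsilon(x)$ of fixed cardinality. The set $g^{-1}\Upsilon(g\Ga)$ is invariant, almost everywhere, under left multiplication of $g$ by $AU$. Thus
\[
\Upsilon(g\Ga)=gF(g^-),\qquad F(\ga\eta)=\ga F(\eta)\quad(\ga\in\Ga),
\]
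for a measurable map $F$ defined $\sigma$-almost everywhere on $\partial$. This formula also defines $\Upsilon$ almost everywhere for $\BMS$.

\emph{Step 2: $F$ is constant.} Choose $g\in G$ at random, with a law equivalent to the lift of $\BMS$. Independently choose $\eta'$ with law $\sigma$. Let $g'\in\bar Ug$ be the element with $(g')^-=\eta'$, and put $\eta:=g^-$. The laws of $g\Ga$ and $g'\Ga$ are absolutely continuous with respect to the finite $A$-invariant measure $\BMS$. By Lusin's theorem, $a(s)g\Ga$ and $a(s)g'\Ga$ lie in a compact set of continuity of $\Upsilon$ with probability close to $1$, uniformly in $s$. Moreover $a(s)g'g^{-1}a(-s)\to e$. Hence the Hausdorff distance between $a(s)gF(\eta)$ and $a(s)gF(\eta')$ tends to $0$ in probability.

Write $g=pu(\xi)$ with $p\in G^-$. The law of $(\xi,\eta,\eta')$ is equivalent to $\mu\otimes\sigma\otimes\sigma$, and $a(s)pa(-s)$ stays bounded. So there is a sequence $s\to\infty$ along which, for almost every $(\eta,\eta')$, the Hausdorff distance between $a(s)u(\xi)F(\eta)$ and $a(s)u(\xi)F(\eta')$ tends to $0$ for $\mu$-almost every $\xi$. By Lemma~\ref{lem:heights2}(2), this forces $F(\eta)=F(\eta')$.

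Thus $F$ is a constant finite $\Ga$-invariant set. By ergodicity it is a single orbit.
\end{proof}

\section{Equidistribution statements}

\begin{theorem}\label{thm:translates}
Let $Y=\prod_lX_{k_l}$ and $y_0\in Y$. Let $\varphi:\OO\to\bigoplus_l\R^{k_l-1}$ be a rational map with surjective derivative on an open set $\OO\subseteq\R^d$. If $n=2$, assume that $Y=X_2$ and that $(\varphi,y_0)$ is non-special. Then for all $\Phi\in C_c(\OO\times\Omega\times Y)$,
\[
\lim_{s\to\infty}e^{(d-\de)s}\int_\OO\Phi\bigl(\xi,\ a(s)u(\xi)\Ga,\ \alpha(s)\ups(\varphi(\xi))y_0\bigr)\,d\xi=(\mu\otimes\BR\otimes m_Y)(\Phi).
\]
\end{theorem}

\begin{proof}
It suffices to work over a ball $B$ whose closure lies in $\OO$. If $n=2$, we may assume that $\varphi'>0$ on $\overline B$, by applying $\diag(-1,1)$ to $Y$ if necessary. In that case we also replace the last coordinate by $\tilde y(s,\xi)$ from \eqref{eq:ytilde}. This does not affect the statement, since $m_Y$ is $G$-invariant.

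Let $\lambda_s$ be the measure on $B\times\Omega\times Y$ defined by the left side. By Theorem~\ref{thm:RW}(3), its projection to $B\times\Omega$ converges to $\mu\otimes\BR$. Let $\lambda$ be a limit of a sequence $\lambda_{s_j}$ with $s_j\to\infty$. By Lemma~\ref{lem:cusp} and \eqref{eq:nondivLeb}, applied on a slightly larger ball, no mass escapes in the direction of $Y$. So $\lambda$ projects to $\mu\otimes\BR$. Let $\lambda^\xi$ be its disintegration over $\mu$.

Replacing $\xi$ by $\xi+e^{-s}t$ multiplies the second coordinate by $u(t)$. It multiplies the third by an element close to $\ups(S_\xi t)$, where $S_\xi=D\varphi(\xi)$ if $n\ge3$ and $S_\xi=1$ if $n=2$. The resulting error in the integrand is $o(1)$ times a fixed function in $C_c(\OO\times\Omega)$. Hence $\lambda^\xi\in\mathcal P_{S_\xi}$ for almost every $\xi$.

We now show that $\lambda(B\times\mathcal W)=0$ for each of the following invariant Borel sets $\mathcal W\subseteq Z$, and every $M_0$.
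\begin{enumerate}
\item The set of $(x,y)$ such that $y_l$ has a sublattice of rank $i<k_l$ and covolume at most $M_0$ whose span contains $e_1$.
\item For $n=2$ and a finite $\Ga$-orbit $F$, the set $\{(g\Ga,u(b)gy):g\in G,\ y\in F,\ |b|\le M_0\}$.
\end{enumerate}
By ergodicity of $\BR$, the restriction of $\lambda$ to $B\times\mathcal W$ projects to $\beta\BR$ for some $\beta\ge0$. The measure $e^{-(d-\de)\tau}(a(-\tau),\alpha(-\tau))_*\lambda$ is the limit of $\lambda_{s_j-\tau}$. Over any open, relatively compact $C\subseteq\Omega$, it gives mass $\beta\BR(C)$ to $B\times(a(-\tau),\alpha(-\tau))\mathcal W$.

In case (1), $\alpha(-\tau)$ multiplies the covolume by $e^{-(1-i/k_l)\tau}$. In case (2), the bound $M_0$ becomes $M_0e^{-\tau}$. So, given $H$, for large $\tau$ the translated set lies in an open set on which the height of Lemma~\ref{lem:cusp}, respectively Lemma~\ref{lem:heights2}(1), is at least $H$ for all large $s$. By \eqref{eq:nondivLeb}, $\beta=0$.

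There are only countably many finite $\Ga$-orbits in $X_2$. Indeed, fix hyperbolic elements $\ga_1,\ga_2\in\Ga$ with no common fixed point. If $g\,\PSL(2,\Z)$ has a finite orbit, then $g^{-1}\ga_i^mg\in\PSL(2,\Z)$ for some $m\ge1$ and $i=1,2$. These two elements and $m$ determine $g$.

By Theorem~\ref{thm:class}, almost every ergodic component of almost every $\lambda^\xi$ is therefore $\BR\otimes m_Y$.
\end{proof}

\section{Proving the main results}

\subsection{Sums to integrals}
We unfold the sums as in \cite{GW07,BS25}. Fix $x\in X$ and the data of Lemma~\ref{lem:action}. Use the coordinates $g=ka(s)u(\xi)$, in which $dg=e^{ds}\,dk\,ds\,d\xi$ and $g^{-1}o=u(-\xi)a(-s)o$. Let $\omega:\mathbb H^n\cup\partial\to[0,1]$ be continuous and supported in a small neighborhood of a compact subset of $\{\R\nn(\xi):\xi\in\OO\}$. Then $\omega(g^{-1}o)\ne0$ forces $s\ge0$ and confines $\xi$ to a compact subset of $\OO$.

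Let $f\ge0$ belong to $C_c(X)$. Let $\chi\in C_c(G)$ be nonnegative with integral $1$, and put $\psi_\chi(g\Ga):=\sum_\ga\chi(g\ga)$. Define
\[
N_T:=T^{-\de}\sum_{\ga\in\Ga_T}\omega(\ga^{-1}o)f(\ga\cdot x),\qquad I_T:=T^{-\de}\int_{\|g\|\le T}\psi_\chi(g\Ga)\,\omega(g^{-1}o)f(g\cdot x)\,dg.
\]
The functions $g\mapsto\log\|g\|$, $\omega(g^{-1}o)$ and $f(g\cdot x)$ are uniformly continuous under left multiplication. Also $\#\Ga_T=O(T^\de)$ by Theorem~\ref{thm:RW}(4). So if the support of $\chi$ is small enough in terms of $\e$,
\begin{equation}\label{eq:sandwich}
N_{T/(1+\e)}-O(\e)\le I_T\le N_{(1+\e)T}+O(\e).
\end{equation}

\subsection{The generic cases}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\theta:=ke_+$ we have $ka(s)u(\xi)=e^s\theta\,\nn(\xi)^\top J+O(1)$. Substitute $s=\log T+\tau$ in $I_T$. Then $T^{-\de}e^{ds}=e^{\de\tau}e^{(d-\de)s}$, and the condition $\|g\|\le T$ becomes $e^\tau\|\theta\,\nn(\xi)^\top J\|\le1+o(1)$.

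For each $k$ and all but countably many $\tau$, the set of $\xi$ with $e^\tau\|\theta\,\nn(\xi)^\top J\|=1$ is $\mu$-null. Lemma~\ref{lem:action} and Theorem~\ref{thm:translates} therefore give the limit of the integral over $\xi$. By Theorem~\ref{thm:RW}(3), that integral is bounded after normalization, uniformly in $k$ and $s\ge0$. Moreover $\tau$ is bounded above. Dominated convergence yields
\[
\lim_{T\to\infty}I_T=\frac1\de\int_K\int\BR(\psi_\chi\circ k)\ \omega(\R\nn(\xi))\ m_{k\cdot\PP(\xi)}(f)\ \|\theta\,\nn(\xi)^\top J\|^{-\de}\,d\mu(\xi)\,dk.
\]

By \eqref{eq:BR}, $\BR(\psi_\chi\circ k)$ is a constant multiple of $\int\chi(ku(t)a(s)k'^{-1})e^{-\de s}\,dt\,ds\,d\tilde\sigma(k')$. Hence, as the support of $\chi$ shrinks to $e$, the measures $\BR(\psi_\chi\circ k)\,dk$ converge to a positive multiple of $\tilde\sigma$. The measure $\tilde\sigma$ is right $M$-invariant, and averaging $m_{k\cdot\PP(\xi)}$ over the coset $kM$ gives $m_\theta$. Finally $d\mu(\xi)=|\nn(\xi)|^\de d\sigma(\eta)$, where $\eta=\nn(\xi)/|\nn(\xi)|$. So \eqref{eq:sandwich} gives
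\[
\lim_{T\to\infty}N_T=c_\Ga\iint\omega(\eta)\,\|\theta\eta^\top J\|^{-\de}\,m_\theta(f)\,d\sigma(\eta)\,d\sigma(\theta),
\]
where $c_\Ga>0$ depends only on $\Ga$.

By Theorem~\ref{thm:RW}(4), the terms removed by the cutoff $\omega$ contribute $O(\int(1-\omega)\,d\sigma)$ in the limit. By Lemma~\ref{lem:poly} this can be made arbitrarily small. Thus
\begin{equation}\label{eq:count}
\lim_{T\to\infty}T^{-\de}\sum_{\ga\in\Ga_T}f(\ga\cdot x)=c_\Ga\iint\|\theta\eta^\top J\|^{-\de}\,m_\theta(f)\,d\sigma(\eta)\,d\sigma(\theta).
\end{equation}

Suppose instead that $f$ is a continuous function of the subspaces spanned by the lattices. Then the same computation needs only Theorem~\ref{thm:RW}(3) in place of Theorem~\ref{thm:translates}. So \eqref{eq:count} holds for such $f$ and every $x$, special or not. Dividing \eqref{eq:count} by the case $f=1$ completes the proof.
\end{proof}

\subsection{The special case}
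\begin{proof}[Proof of Theorem~\ref{thm:special}]
Let $\Ga'$ be the stabilizer of $[\Delta]$ in $\Ga$. It has finite index, so it satisfies \eqref{eq:standing} with the same $\de$ and $\sigma$. Choose $\ga_i\in\Ga$ with $\ga_i[\Delta]=[\Delta_i]$. For $\ga'\in\Ga'$ we have $\ga_i\ga'\cdot x=[(\ga_i\ga'p)\Delta_i]$, which depends only on the plane spanned by $\ga'\cdot x$.

Apply \eqref{eq:count} to $\Ga'$, to this function of the plane, and to the norm $g\mapsto\|\ga_ig\|$. The contribution of the coset $\ga_i\Ga'$ to the sum, divided by $T^\de$, tends to
\[
c_{\Ga'}\iint\|\ga_i\theta\eta^\top J\|^{-\de}f([p_{\ga_i\theta}\Delta_i])\,d\sigma(\eta)\,d\sigma(\theta)=c_{\Ga'}\iint\|\theta\eta^\top J\|^{-\de}f([p_\theta\Delta_i])\,d\sigma(\eta)\,d\sigma(\theta),
\]
where we used \eqref{eq:conformal}. Sum over $i$ and divide by the same formula for $f=1$.
\end{proof}

\subsection{A group whose averages escape}
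\begin{proof}[Proof of Theorem~\ref{thm:example}]
For the operator norm, $\|g\|=e^{\dist(o,go)}$. Exhaust $X$ by $K$-invariant compact sets $X^{(m)}$. Choose balls $V_1,V_2,\dots\subseteq\partial$, each at positive distance from the union of the others, such that no proper round subsphere meets all of them. Let $V_m'$ be the concentric ball of half the radius of $V_m$. Fix numbers $0<b_1<s_1<b_2<s_2<\dots<d/2$.

\emph{Choice of generators.} Let $E_m(T)$ be the set of $\eta\in V'_m$ such that $g\cdot x\notin X^{(m)}$ whenever $\|g\|=T$ and $g^{-1}o$ is seen from $o$ in the direction $\eta$. If $\eta=\R\nn(\xi)$ with $\xi$ bounded, such an element $g$ is a bounded left multiple of $a(\log T)u(\xi)$. Apply Lemma~\ref{lem:action} and Theorem~\ref{thm:translates} with a cocompact lattice in place of $\Ga$. For such a lattice $\mu$ is Lebesgue measure, and when $n=2$ there are no finite orbits in $X_2$. Since $Y$ is not compact, the Lebesgue measure of $E_m(T)$ is bounded below for large $T$.

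We choose $T_1<T_2<\cdots$ inductively, each sufficiently large. Take a $T_m^{-b_m/d}$-separated subset of $E_m(T_m)$ of even cardinality $\asymp_mT_m^{b_m}$, and divide it into pairs. For each pair choose $g$ of norm $T_m$ such that $go$ and $g^{-1}o$ lie in the two given directions. Let $\mathcal G_m$ consist of these elements and their inverses. Then $g\cdot x\notin X^{(m)}$ for all $g\in\mathcal G_m$. Let $\Ga^{(m)}$ be generated by $\mathcal G_1,\dots,\mathcal G_m$, and put $\Ga:=\bigcup_m\Ga^{(m)}$.

For $g\in\mathcal G_m$, the half-space $\mathcal H(g):=\{z:\dist(z,go)\le\dist(z,o)\}$ has angular radius $O(T_m^{-1/2})=o(T_m^{-b_m/d})$ as seen from $o$. So these half-spaces are pairwise disjoint. By ping-pong, $g_1\cdots g_ko$ lies in the interior of $\mathcal H(g_1)$ for every reduced word. Hence deleting the first letter of a reduced word strictly decreases its norm. By inversion, so does deleting the last letter. It follows that $\Ga$ is free and discrete, and that
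\begin{equation}\label{eq:ball}
\Ga_{T_m}=\mathcal G_m\cup\Ga^{(m-1)}_{T_m}.
\end{equation}
The limit set meets every $V_m$, so it lies in no proper subsphere, and $\Ga$ is Zariski dense.

\emph{Growth of $\Ga^{(m)}$.} Let $\angle$ denote the angle at $o$. The hyperbolic law of cosines gives an absolute $c>0$ such that reduced words satisfy
\[
\|g_1\cdots g_k\|\ge\|g_1\|\prod_{i=2}^kc\,\|g_i\|\,\angle(g_{i-1}^{-1}o,g_io)^2.
\]
The chosen directions are separated and $2s_m<d$. So for every generator $g$,
\[
\sum_{g'\in\mathcal G_m\smallsetminus\{g^{-1}\}}\bigl(c\,T_m\,\angle(g^{-1}o,g'o)^2\bigr)^{-s_m}\ll_mT_m^{b_m-s_m},
\]
with a constant independent of $T_1,T_2,\dots$. Take $T_m$ so large that this sum is at most $2^{-m-1}$. Each term is then less than $1$, so the bound persists for larger exponents. Consequently $\sum_{\ga\in\Ga^{(m)}}\|\ga\|^{-s_m}<\infty$, and $\#\Ga^{(m)}_T=O(T^{s_m})=o(T^{b_{m+1}})$.

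We may therefore also require that $\#\Ga^{(m)}_{T_{m+1}}\le\#\mathcal G_{m+1}/m$. By \eqref{eq:ball}, the proportion of $\ga\in\Ga_{T_m}$ with $\ga\cdot x\in X^{(m)}$ then tends to $0$.
\end{proof}

\end{document}
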